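\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Perverse Sheaves on Grassmannians with Two Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit quiver with relations for the perverse sheaves on a simply laced Hermitian symmetric space which are constructible for the Richardson stratification, the common refinement of two opposite Schubert stratifications. The coefficients may lie in any noetherian ring of finite global dimension. Braden's theorem on Schubert-constructible sheaves in types A and D is a special case. The proof needs conormal geometry only through codimension one.
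\end{abstract}
\maketitle
\tableofcontents

In \cite{Br} Braden described the Schubert-constructible perverse sheaves of $\Q$-vector spaces on Grassmannians of types A and D by a quiver with one vanishing cycle group for each cell. His algebras were later identified with arc algebras by Stroppel \cite{St} and by Ehrig and Stroppel \cite{ES}; see also \cite{BS}. The related Hecke categories have been studied for all Hermitian symmetric pairs in all characteristics \cite{BDHN,Ba}, and they have quiver presentations in types A and D \cite{BDHS,Mi}. All of this work concerns a stratification by contractible cells. It does not even describe the perverse sheaves defined near a point of a Schubert variety, because the local strata have fundamental groups. The closest results we know which allow such monodromy are the description of normal crossings by Galligo, Granger and Maisonobe \cite{GGM} and that of rank stratifications by Braden and Grinberg \cite{BG}.

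In this paper we extend Braden's theorem to the stratification by the intersections of Schubert cells with opposite Schubert cells. On a Grassmannian, this records the position of a subspace relative to two transverse flags. Our result, Theorem \ref{main}, treats uniformly the Grassmannians of types A and D, the even quadrics and the two exceptional Hermitian symmetric spaces. It holds integrally, and on every locally closed union of strata. The quiver again has one vanishing cycle group for each stratum. It carries two commuting families of Braden's arrows, whose relations are deformed by the monodromy along the strata. Setting some of the groups to zero gives back Braden's theorem. Setting others to zero gives the local category at any point of the Schubert stratification, which for spaces of general or skew matrices contains the category of \cite{BG}.

Braden found the main relations by examining the codimension two strata of the conormal variety. Over $\C$ this is now known to suffice in general \cite{KV}. In our setting it would require following monodromy factors through every gluing, and we proceed differently. The sheaves obtained by extending universal local systems by zero have vanishing cycle groups of rank at most one, and together they detect every relation. So it is enough to normalize the arrows on these sheaves. The obstruction to doing so lies in a \v Cech cohomology group, which vanishes because the Dynkin diagram is a tree. The use of a generic deformation to find relations is in the spirit of \cite{So}. The construction of the arrows comes from \cite{MV,BG,Br}, and the removal of valleys from paths comes from \cite{Br}. We do not use Braden's theorem itself.

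We do not obtain the result for the remaining Hermitian symmetric spaces, the Lagrangian Grassmannians and the odd quadrics. Lemmas \ref{move} and \ref{pi1} below depend on all roots having the same length.

In \S1 we define the quiver, state the theorem, and find a basis of the quiver algebra. \S2 contains the geometry of the strata and their conormal spaces. In \S3 we construct the vanishing cycle functor and its arrows, and \S4 proves the relations and the theorem.

\section{Preliminaries and statement of results}

\subsection{The Richardson stratification}
Let $G$ be a simple adjoint group of type $A$, $D$, $E_6$ or $E_7$, with maximal torus $T$, roots $\Phi\supset\Phi^+$, and opposite maximal unipotent subgroups $N^\pm$. We normalize $(\beta,\beta)=2$ for $\beta\in\Phi$. Let $\Omega$ be the set of weights of a minuscule representation of $\fg$, with the dominance order. Let $X$ be the closed $G$-orbit in the associated projective space. Each $\lambda\in\Omega$ gives a homogeneous coordinate $y_\lambda$ and a $T$-fixed point, also written $\lambda$. The Schubert cell $X_\lambda=N^-\lambda$ consists of the points whose highest nonzero coordinate is $y_\lambda$. The opposite cell $X^\mu=N^+\mu$ consists of those whose lowest nonzero coordinate is $y_\mu$.

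For each pair $a=(\lambda,\mu)$ with $\lambda\ge\mu$, put
\[Z_a=Z_{\lambda\mu}=X_\lambda\cap X^\mu .\]
These are smooth irreducible affine varieties of dimension $\hgt(\lambda-\mu)$ (see \cite{Ri}). They form a Whitney stratification, since the two families of cells are transverse. The closure order is given by $(\lambda,\mu)\le(\nu,\kappa)$ when $\kappa\le\mu\le\lambda\le\nu$. The \emph{support} of a sum of simple roots is the set of nodes of the Dynkin diagram which occur in it. The \emph{components of $a$} are the connected components of the support of $\lambda-\mu$.

\subsection{$\lambda$-roots}
For the sake of induction, in this subsection $\Phi$ may be any sum of root systems of the above types, and $\lambda$ any weight with $|(\lambda,\beta)|\le1$ for all roots $\beta$. Put
\[\Psi(\lambda)=\{\beta\in\Phi^+\mid(\lambda,\beta)=-1\}.\]
Two distinct elements of this set have inner product $0$ or $1$.

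\begin{defn}
The set $\Pi(\lambda)\subset\Psi(\lambda)$ of \emph{$\lambda$-roots} is defined by induction on height: $\beta$ is a $\lambda$-root unless $\beta-\pi\in\Phi^+$ for some $\lambda$-root $\pi$.
\end{defn}

The $\lambda$-roots are mutually orthogonal. In types A and D they are the roots $\epsilon_\beta-\epsilon_\alpha$ attached to the $\lambda$-pairs $(\alpha,\beta)$ of \cite{Br}. Orthogonal sets of this kind also appear in \cite{EnS,Pa}.

Fix a linear function $\eta$ on the root lattice which is \emph{alternating}: it takes values $\pm1$ on the simple roots, and opposite values on adjacent ones.

Given $\pi\in\Pi(\lambda)$, call an element of $\Pi(\lambda+\pi)$ \emph{old} if it lies in $\Pi(\lambda)$, and \emph{new} otherwise.

\begin{lemma}\label{move}
\begin{enumerate}
\item[(a)] Every new root $\rho$ has $(\pi,\rho)=-1$, and one of the following holds.
\begin{enumerate}
\item[(i)] Exactly one $\lambda$-root $\hat\pi\neq\pi$ is not old. There are two new roots, and $\hat\pi=\pi+\rho_1+\rho_2$. We call $\hat\pi$ the \emph{parent} of $\pi$.
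\item[(ii)] All $\lambda$-roots except $\pi$ are old, and there is at most one new root. We say that $\pi$ has no parent.
\end{enumerate}
\item[(b)] In case \textup{(ii)} a new root has no parent in $\Pi(\lambda+\pi)$. In either case, an old ancestor of a new root is greater than $\pi$ in the dominance order.
\item[(c)] We have $\eta(\pi)=\pm1$. If $\rho$ is new and is not the parent of another new root, then $\eta(\rho)=-\eta(\pi)$.
\item[(d)] Let $W_\pi$ consist of the old roots and the roots $\pi+\rho$ with $\rho$ new. It is an orthogonal subset of $\Psi(\lambda)$, and $\pi$ is the only element of $\Psi(\lambda)$ outside $W_\pi\cup(W_\pi+\Phi^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple root $\sigma\in\Psi(\lambda)$ is a $\lambda$-root, and every other element of $\Psi(\lambda)$ which is not orthogonal to $\sigma$ lies in $\sigma+\Phi^+$. So the other $\lambda$-roots are those of the subsystem $\sigma^\perp$. The same holds for every weight obtained from $\lambda$ by reflections in $\sigma^\perp$. In particular $\sigma$ is not the parent of any root at such a weight.

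We check that $\eta$ is alternating on $\sigma^\perp$. If $\sigma'$ is a simple root adjacent to $\sigma$, then $s_\sigma s_{\sigma'}$ carries the positive roots of $\sigma^\perp$ to those of $\sigma'^\perp$. It does so by $\beta\mapsto\beta-(\beta,\sigma')(\sigma+\sigma')$, which preserves $\eta$. So we may take $\sigma=\alpha_1$ in Bourbaki's numbering. In type $A$ the simple roots of $\sigma^\perp$ are simple in $\Phi$. In type $D$ there is one more, $\epsilon_1+\epsilon_2$, which is isolated and has $\eta=\pm1$. In types $E_6$ and $E_7$ there is one more, $\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5$. It is adjacent only to $\alpha_6$, and $\eta$ takes the value $-\eta(\alpha_6)$ on it.

By induction we may therefore assume that $\pi$ is the only simple root in $\Psi(\lambda)$. Then $\eta(\pi)=\pm1$. Also $\pi$ occurs in every element of $\Psi(\lambda)$, which proves the second part of (b). Consider the diagram formed by $\pi$ and the simple roots orthogonal to $\lambda$. Let $K$ be its component containing $\pi$, so that $\pi$ is a minuscule node of $K$.

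Suppose first that $K$ is a chain $\pi=\alpha_1,\dots,\alpha_m$. The weight $\lambda+\alpha_1+\dots+\alpha_m$ is dominant, and it is reached from $\lambda$ by $m$ simple reflections. Hence $\Psi(\lambda)$ consists of the $m$ roots $\alpha_1+\dots+\alpha_i$. So $\Pi(\lambda)=\{\pi\}$, and $\Pi(\lambda+\pi)$ is $\{\alpha_2\}$, or is empty if $m=1$. We are in case (ii), and the assertions follow.

Otherwise the list of minuscule nodes shows that $K$ contains a subdiagram $D_m$, $m\ge3$, in which $\pi=\epsilon_1-\epsilon_2$ and $\lambda$ restricts to $-\epsilon_1$. Put $\lambda_i=\lambda+\epsilon_1-\epsilon_i$. If $\beta\in\Psi(\lambda_i)$ is orthogonal to $\epsilon_i$, then $(\lambda_i+\epsilon_i\pm\epsilon_j,\beta)\ge-1$ shows that $\beta$ is orthogonal to all of $D_m$. Applying the first paragraph twice gives
\[\Pi(\lambda_i)=\{\epsilon_i-\epsilon_{i+1},\ \epsilon_i+\epsilon_{i+1}\}\cup\Pi_0\qquad(i<m),\]
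where $\Pi_0$ is the set of $\lambda$-roots of $D_m^\perp$. So we are in case (i), with $\hat\pi=\epsilon_1+\epsilon_2$ and new roots $\epsilon_2\pm\epsilon_3$. If $m=3$ both new roots are simple. If $m>3$ one is simple and the other is its parent. This proves (c).

Finally, $W_\pi=\{\epsilon_1\pm\epsilon_3\}\cup\Pi_0$, and (d) is clear for roots in $D_m$ or $D_m^\perp$. Any other $\beta\in\Psi(\lambda)$ has inner product $1$ with one of $\epsilon_1\pm\epsilon_3$. The difference is a root, and it is positive because $\beta$ involves a simple root outside $D_m$.
\end{proof}

A parent is greater than its child, so $\Pi(\lambda)$ is a forest.

\begin{lemma}\label{sat}
The old roots, the new roots and $\pi$ form part of a basis of the root lattice. So does $\Pi(\lambda)$, and its span contains no roots except $\pm\Pi(\lambda)$.
\end{lemma}

\begin{proof}
The first set is a base of a subsystem $\Phi'$ of type $A_1^k\times A_j$, with $j\le3$. All the claims follow if $\Phi'$ contains every root in its span, since it is then conjugate to a standard parabolic subsystem.

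Let $\delta$ be another root in the span. Its projections to the factors are zero or minuscule. The nonzero ones have squared length $\frac12$ for $A_1$, $\frac23$ for $A_2$, and $\frac34$ or $1$ for $A_3$. These lengths add up to $2$, so only $\frac12$ and $1$ occur. The weights of $A_3$ of length $1$ are conjugate to $\frac12(\pi+\hat\pi)$. Hence a conjugate of $\delta$ is half the sum of four $\lambda$-roots. Its inner product with $\lambda$ is $-2$, a contradiction.
\end{proof}

\subsection{The quiver category}\label{quiver}
For $a=(\lambda,\mu)$ let $\Pi_a$ be the disjoint union of the forests $\Pi(\lambda)$ and $\Pi(-\mu)$. Put $a+\pi=(\lambda+\pi,\mu)$ if $\pi$ is in the first half, and $a+\pi=(\lambda,\mu-\pi)$ if it is in the second. In both cases $a+\pi>a$. The roots in the half not containing $\pi$ count as old. We join $a$ to $a+\pi$ by an edge.

\begin{defn}
A \emph{diamond} with bottom $a$ is a $4$-cycle of one of two kinds:
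\begin{enumerate}
\item[(I)] $a,\ a+\pi,\ a+\pi+\sigma,\ a+\sigma$, where $\pi\ne\sigma$ are in $\Pi_a$ and neither is the parent of the other;
\item[(II)] $a,\ a+\pi,\ a+\pi+\rho_1,\ a+\hat\pi$, where the new roots $\rho_1,\rho_2$ are numbered in any way such that $\rho_2$ is not the parent of $\rho_1$.
\end{enumerate}
A \emph{null path} is a path $a,\ a+\pi,\ a+\pi+\rho$, with $\rho$ new, which does not begin a diamond of type (II).
\end{defn}

Any two edges going up from $a$ lie in a diamond with bottom $a$.

Let $Y\subset X$ be an open union of strata, and write $a\in Y$ when $Z_a\subset Y$. Let $\kk$ be a commutative noetherian ring of finite global dimension. An object of the category $\cA(Y,\kk)$ consists of the following data for each $a\in Y$:
\begin{itemize}
\item a finitely generated $\kk$-module $V_a$, with commuting automorphisms $x_\pi$ for $\pi\in\Pi_a$ and $z_c$ for the components $c$ of $a$;
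\item maps $q_\pi\colon V_a\to V_{a+\pi}$ and $p_\pi\colon V_{a+\pi}\to V_a$ for each $\pi\in\Pi_a$.
\end{itemize}
Set $x_{\hat\pi}=1$ if $\pi$ has no parent. On $V_{a+\pi}$, write $z_\pi$ and $z_c$ for the operators attached to the components containing the support of $\pi$ and the set $c$, respectively. The relations are these.
\begin{enumerate}
\item The maps $p_\pi$ and $q_\pi$ intertwine each operator on $V_a$ in the first row with the operator on $V_{a+\pi}$ below it:
\[\begin{array}{c|cccc}
V_a& z_c& x_\sigma& x_{\hat\pi}& x_\pi x_{\hat\pi}\\ \hline
V_{a+\pi}& z_c& x_\sigma& x_\rho& z_\pi
\end{array}\qquad(\sigma\text{ old},\ \rho\text{ new}).\]
\item We have
\[1+p_\pi q_\pi=(x_\pi x_{\hat\pi}^{-1})^{\eta(\pi)},\qquad
1+q_\pi p_\pi=\Big(z_\pi\prod_{\rho\text{ new}}x_\rho^{-1}\Big)^{\eta(\pi)}.\]
\item In a diamond, the two compositions from any corner to the opposite corner are equal.
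\item The composition along a null path, in either direction, is zero.
\end{enumerate}
Morphisms are collections of maps commuting with all the operators. Let $A$ be the $\Z$-algebra with these generators and relations, and let $e_a\in A$ be the idempotent at $a$. Exchanging each $p_\pi$ with $q_\pi$ defines an anti-automorphism of $A$.

\subsection{The main result}
Let $\cP(Y,\kk)$ be the category of perverse sheaves of $\kk$-modules on $Y$ which are constructible for the Richardson stratification.

\begin{thm}\label{main}
There is an equivalence of categories $\cP(Y,\kk)\to\cA(Y,\kk)$ under which $V_a$ is the vanishing cycle group at the stratum $Z_a$. The sheaves supported on a closed union of strata correspond to the objects with $V_a=0$ outside that union.
\end{thm}

For example, when $Y=X=\mathbb P^1$ we get the familiar quiver $V_0\rightleftarrows V\rightleftarrows V_\infty$, where both edges give the same invertible operator $1+qp$ on $V$.

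\begin{cor}\label{special}
\begin{enumerate}
\item[(a)] Stratify the normal slice $X^\mu$ by its intersections with the Schubert cells. Its perverse sheaves are described by the quiver with vertices $(\lambda,\mu)$, $\lambda\ge\mu$, and relations \textup{(1)--(4)}, using only the roots in $\Pi(\lambda)$.
\item[(b)] The Schubert-constructible perverse sheaves on $X$ are described by the same quiver, with $\mu$ the lowest weight and all $z_c=1$.
\end{enumerate}
\end{cor}

\begin{proof}
The slice $X^\mu$ is closed in the open set $\bigcup_{\kappa\le\mu}X^\kappa$. When the other vertices vanish, relation (2) forces $x_\pi=1$ for $\pi\in\Pi(-\mu)$. This gives (a).

Let $\mu$ be the lowest weight. Then $Z_{\lambda\mu}$ is dense in $X_\lambda$, so a sheaf is Schubert-constructible exactly when $V_{(\lambda,\kappa)}=0$ for all $\kappa\neq\mu$. For $\lambda>\mu$ the vertex $(\lambda,\mu)$ has one component. It is joined to a vanishing vertex $(\lambda,\mu+\alpha)$ with $\alpha$ simple. Since $\Pi(-\mu)=\emptyset$, the vanishing vertices impose just the relation $z_c=1$.
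\end{proof}

\begin{rem}
In types A and D with $\kk=\Q$, part (b) is the main theorem of \cite{Br}. The operators there are $t_\alpha=t_\beta^{-1}=x_\pi$, where $\pi$ corresponds to $(\alpha,\beta)$. In type D, clause (b) of the relation (4s) there should be read as our relation (4), that is, as applying to paths which do not complete to a diamond; compare \cite[\S2.8.4]{Br}.
\end{rem}

\subsection{Standard representations}\label{std}
Write $a\lhd b$ if $b=a+\sum_{\pi\in C}\pi$ for some $C\subset\Pi_a$, and abbreviate this equation to $b=a+C$. Let $E(C)$ be the set of $\pi\in\Pi_a$ such that exactly one of $\pi,\hat\pi$ lies in $C$; a missing parent never lies in $C$. Working down from the top of the forest shows that $C\mapsto E(C)$ is a bijection on the subsets of $\Pi_a$.

For $b=(\nu,\kappa)$, let $(b,\pi)$ denote $(\nu,\pi)$ or $(-\kappa,\pi)$, according to the half containing $\pi$. If $b=a+C$, this number is $1$ for $\pi\in C$ and $-1$ for the other $\pi\in\Pi_a$.

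\begin{lemma}\label{supp}
\begin{enumerate}
\item[(a)] If $b=a+C$, then $a+\pi\lhd b$ if and only if $\pi\in E(C)$.
\item[(b)] If $b=(a+\pi)+C'$, then $a\lhd b$ if and only if $C'$ contains zero or two new roots, or equivalently $(b,\pi)$ is odd. These two cases correspond to $\pi\in C$ and $\hat\pi\in C$.
\item[(c)] If three corners of a diamond are $\lhd\, b$, then so is the fourth. The vertices of a null path are never all $\lhd\, b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Lemma \ref{move}(a) and the linear independence in Lemma \ref{sat}. Suppose the first two vertices of a null path are $\lhd\,b$. By (b) and Lemma \ref{move}(b), we have $\rho\notin E(C')$, so the third vertex is not.

Now take a diamond with bottom $a$, and put $n=|\Pi_a|$. Call the three corners which remain when one is omitted a \emph{triple}. Exactly $2^{n-2}$ elements $b$ are $\rhd$ each vertex of the triple centered at $a$, because $C\mapsto E(C)$ is a bijection.

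In type (I) opposite edges carry the same root, so (b) proves the claim for each triple containing the top. There are $2^{n-1}$ elements $b\rhd a,a+\pi$. Adding or removing $\sigma$ in $C'$ changes whether the top is $\lhd\,b$. So $2^{n-2}$ elements are $\rhd$ all four corners, and the claim for the last triple follows by counting.

In type (II) call the corners $a,a_1,a_2,a_3$, so that $a_3=a_2+\rho_2$. If $a,a_1,a_3\lhd b$, then $(b,\rho_2)$ is odd since $\rho_2\in\Pi_{a_1}$, and so $a_2\lhd b$. Thus $2^{n-2}$ elements are $\rhd$ all four corners. If $a,a_2,a_3\lhd b$, then $(b,\pi)$, $(b,\hat\pi)$ and $(b,\rho_2)$ are odd. Hence $(b,\rho_1)$ is odd, and $a_1\lhd b$. Each of the other two triples also admits exactly $2^{n-2}$ elements $b$. For $a,a_1,a_2$, add or remove both new roots among the $2^{n-1}$ elements $b\rhd a,a_1$. For $a_1,a_2,a_3$, add or remove $\rho_2$ among the $2^{n-1}$ elements $b\rhd a_1,a_2$.
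\end{proof}

Let $H_b$ be the free abelian group, written multiplicatively, with one generator for each component of $b$. If a connected set $c$, or the support of a root $\pi$, lies in such a component, denote the generator by $\zeta_c$ or $\zeta_\pi$.

We define a representation $M_b$. It has $V_a=\Z H_b$ if $a\lhd b$, and $V_a=0$ otherwise. If $b=a+C$, let $z_c=\zeta_c$, let $x_\pi=\zeta_\pi$ for $\pi\in C$, and let $x_\pi=1$ for $\pi\notin C$. For $\pi\in E(C)$ let
\begin{equation}\label{formula}
(p_\pi,q_\pi)=\begin{cases}
(1,\ \zeta_\pi^{\eta(\pi)}-1)&\text{if }\pi\in C,\\
(\zeta_\pi^{-\eta(\pi)}-1,\ 1)&\text{if }\hat\pi\in C.
\end{cases}\tag{$*$}
\end{equation}

\begin{prop}\label{Mb}
$M_b$ satisfies the relations \textup{(1)--(4)}.
\end{prop}

\begin{proof}
Relations (1), (2) and (4) follow directly from Lemma \ref{supp}. So does (3), unless all four corners are $\lhd\,b$.

Formula \eqref{formula} says that a step in the direction $\beta=\pm\pi$ acts by $1$ if $(b,\beta)=-1$, and by $\zeta_\pi^{\eta(\beta)}-1$ if $(b,\beta)=1$. It is enough to see that parallel steps along opposite sides of the diamond act by the same scalar. This is clear in type (I). In type (II) the parallel steps are $\pi,-\rho_2$ and $\rho_1,\hat\pi$, and all four roots lie in one component. The functions $(b,\cdot)$ and $\eta$ each take equal values on $\pi$ and $-\rho_2$, by Lemmas \ref{supp}(b) and \ref{move}(c). By linearity the same holds for $\rho_1$ and $\hat\pi$.
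\end{proof}

\subsection{A basis of the quiver algebra}
Fix $b$. Call $\pi\in\Pi_a$ \emph{good} if $b=a+C$ with $\pi\in C$ and $\hat\pi\notin C$. In that case $b=(a+\pi)+(C\setminus\{\pi\})$. Maximal elements of $C$ are good, so whenever $a\lhd b$ we can choose a path of good steps from $a$ to $b$. Let $q_{ba}$ be the composition going up this path, and $p_{ab}$ the composition going down.

\begin{prop}\label{basis}
Regard $h\in H_b$ as a monomial in the $z_c$ at $b$. The elements $p_{ab}\,h\,q_{ba'}$, for $a,a'\lhd b$ and $h\in H_b$, form a $\Z$-basis of $A$. The algebra $A$ acts faithfully on $\bigoplus_b M_b$.
\end{prop}

\begin{proof}
By (1), any monomial in the $x$'s and $z$'s can be moved from the lower end of an edge to the upper end. By (2) and (3), a valley in a path can be deleted or replaced by a higher vertex. So $A$ is spanned by paths which go up and then down, with a monomial at the peak.

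Refine the order on the vertices to a total order. Let $A_b$ be the quotient of $A$ by the idempotents which come after $b$, and put $N_a=e_aA_be_b$. Relation (2) gives $x_\pi=1$ on $N_b$, so $N_b$ is spanned by $H_b$. For $a\ne b$ we have $N_a=\sum_\pi p_\pi N_{a+\pi}$. We prove by downward induction that $N_a=0$ unless $a\lhd b$, and that $N_a=p_\pi N_{a+\pi}$ for each good $\pi$.

Suppose that $\pi$ is not good and $N_{a+\pi}\ne0$. Then $b=(a+\pi)+C'$, where $C'$ contains a new root. Pass from this root to successive parents for as long as they lie in $C'$. We reach a root $\rho$ which is good at $a+\pi$, so
\[p_\pi N_{a+\pi}=p_\pi p_\rho N_{a+\pi+\rho}.\]
If $\rho$ is new, this is zero by (4), or it lies in $p_{\hat\pi}N_{a+\hat\pi}$ by (3). If $\rho$ is old, then $\rho>\pi$ by Lemma \ref{move}(b), and a diamond of type (I) shows that it lies in $p_\rho N_{a+\rho}$. In each case $\pi$ is discarded or replaced by a larger root. So only good roots are needed in the sum. Two good roots $\pi,\sigma$ span a diamond of type (I) whose edges are all good, and hence $p_\pi N_{a+\pi}=p_\sigma N_{a+\sigma}$. This completes the induction.

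Thus $e_aA_be_b=p_{ab}\,\Z H_b$, and by symmetry $e_bA_be_{a'}=\Z H_b\,q_{ba'}$. The ideals $A_be_bA_b$ are the layers of a filtration of $A$, so the given elements span.

The element $p_{ab}hq_{ba'}$ acts by zero on $M_{b'}$ unless $b\le b'$. On $M_b$ it acts by $h$ times a nonzero element of the domain $\Z H_b$ which does not depend on $h$. A nontrivial linear combination therefore acts nontrivially on $M_b$, where $b$ is a minimal index occurring in it.
\end{proof}

\section{Geometry of the strata}

\subsection{Product neighborhoods}\label{charts}
The roots $\beta$ with $(\nu,\beta)=-1$ give an abelian subalgebra $S_\nu^+\oplus S_\nu^-$ of $\fg$, split according to the sign of $\beta$. The map $s\mapsto\exp(s)\nu$ identifies it with the open set $\{y_\nu\neq0\}$, taking $S^+_\nu$ to $X^\nu$ and $S^-_\nu$ to $X_\nu$. Translation by $S^\pm_\nu$ preserves the $N^\pm$-orbits. So, as in \cite{KWY},
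\[Z_{\lambda\mu}\cap\{y_\nu\ne0\}=Z_{\lambda\nu}\times Z_{\nu\mu}\qquad(\lambda\ge\nu\ge\mu).\]
Use this chart at $\mu$, and then use the chart at $\lambda$ on the factor $X^\mu$. We obtain a Zariski open neighborhood of $Z_a$ of the form
\[\cN_a=Z_a\times S_a,\qquad S_a=S^+_\lambda\times S^-_\mu .\]
It meets the stratum $Z_{\nu\kappa}$ in $Z_a\times Z_{\nu\lambda}\times Z_{\mu\kappa}$.

\subsection{Fundamental groups}
Write $\lambda-\mu=\sum_c\delta_c$, with $\delta_c$ supported on the component $c$. A point of $Z_a$ has nonzero coordinates only at weights between $\mu$ and $\lambda$. It therefore lies in the orbit of $\mu$ under the Levi subgroup given by the support of $\lambda-\mu$. This orbit is a Segre product of minuscule varieties, one for each $c$. Accordingly $Z_a$ is a product of strata, and $y_\lambda/y_\mu$ is, up to a constant, the product of the units $y_{\mu+\delta_c}/y_\mu$.

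\begin{lemma}\label{pi1}
The winding numbers of these units give an isomorphism $\pi_1(Z_a)\cong H_a$. A cocharacter $\gamma$ of $T$ traces the loop $\prod_c\zeta_c^{\langle\gamma,\delta_c\rangle}$. The embedding $Z_{\lambda\nu}\times Z_{\nu\mu}\to Z_{\lambda\mu}$ sends each generator $\zeta_c$ to the generator of the component containing $c$.
\end{lemma}

\begin{proof}
We may assume that $a$ has one component. Choose a maximal chain from $\lambda$ down to $\mu$, subtracting the simple roots $\beta_1,\dots,\beta_d$ in turn. The stratum attached to a single step is $\C^*$. By \S\ref{charts}, $Z_a$ contains a dense torus, so $\pi_1(Z_a)$ is abelian. Now $Z_a\times S_\mu^-$ is the complement of the zeros of the polynomial $D=y_\mu/y_\lambda$ in the affine space $X_\lambda$. So the first claim follows if $D$ is irreducible.

Let $e_\beta$ denote a root vector. Root vectors have square zero in a minuscule representation. Hence the map
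\[(t_1,\dots,t_d)\mapsto\exp(t_de_{-\beta_d})\cdots\exp(t_1e_{-\beta_1})\lambda\]
pulls $D$ back to a nonzero multiple of $t_1\cdots t_d$. A nonconstant factor of $D$ has nonzero weight, so a factorization of $D$ would divide the indices into two nonempty classes.

Give the indices the partial order generated by $i\prec j$ when $i<j$ and $(\beta_i,\beta_j)\ne0$. This order is connected, so some covering relation $i\prec j$ joins the two classes. After exchanging commuting factors we may assume that $i$ and $j$ are consecutive. Then $\beta_i\ne\beta_j$, so $\beta_i+\beta_j$ is a root. Insert $\exp(te_{-\beta_i-\beta_j})$ at this place. In the pullback of $D$, the factor $t_it_j$ is replaced by $t_it_j+kt$ with $k\neq0$. This is irreducible, so $i$ and $j$ are in the same class, a contradiction.

The second claim is clear from the weights of the units. For the third, note that $N^-$ does not change the highest coordinate of a vector and $N^+$ does not change the lowest. So $y_\lambda/y_\mu$ pulls back to the product of $y_\lambda/y_\nu$ on $Z_{\lambda\nu}$ and $y_\nu/y_\mu$ on $Z_{\nu\mu}$. This product winds once around each generator.
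\end{proof}

\subsection{Orbits of codimension zero and one}
Let $B_\lambda$ be the group generated by $T$ and the negative root subgroups orthogonal to $\lambda$. It acts linearly on $S^+_\lambda=(S_\lambda^+\oplus S_\lambda^-)/S^-_\lambda$ and preserves the strata. The dual space is $\bigoplus_{\beta\in\Psi(\lambda)}\fg_{-\beta}$, with the adjoint action. For an orthogonal set $W\subset\Psi(\lambda)$, put $\xi_W=\sum_{\beta\in W}e_{-\beta}$. The next result is a uniform version of parts of \cite[\S2]{Br}.

\begin{prop}\label{orbits}
\begin{enumerate}
\item[(a)] The orbit $O$ of $\xi_{\Pi(\lambda)}$ is open. For $\pi\in\Pi(\lambda)$, the orbit $O^\pi$ of $\xi_{W_\pi}$ has codimension one. The complement of these orbits has codimension at least two.
\item[(b)] The nonzero conormal vectors to $O^\pi$ form a single orbit. It is open in the conormal bundle of $Z_{\lambda+\pi,\lambda}\subset S_\lambda^+$.
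\item[(c)] A loop around $O^\pi$ is traced by a cocharacter with values $1$ on $\pi$, $-1$ on $\hat\pi$, and $0$ on the other $\lambda$-roots. These loops generate $\pi_1(O)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta$ be a root orthogonal to $\lambda$. At most one $\beta\in W$ has $(\beta,\delta)=-1$, since two such roots would give $(\lambda+\beta+\beta',\delta)=-2$. Hence the tangent space to the orbit of $\xi_W$ is spanned by the $e_{-\beta}$ with $\beta\in\Psi(\lambda)$ lying in $W\cup(W+\Phi^+)$. The definition of $\Pi(\lambda)$ and Lemma \ref{move}(d) now give the codimensions. They also show that the conormal line to $O^\pi$ at $\xi_{W_\pi}$ is $\C e_\pi$.

By Lemma \ref{sat} there is a cocharacter which vanishes on $W_\pi$ and has value $1$ on $\pi$. It fixes $\xi_{W_\pi}$ and turns the normal line once, and it has the values stated in (c). In particular the nonzero conormal vectors form one orbit.

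The point $e_\pi$ lies in $Z_{\lambda+\pi,\lambda}$, which has dimension $\hgt\pi$. There are $\hgt\pi-1$ ways to write $\pi$ as an unordered sum of two positive roots, and in each of them exactly one summand is in $\Psi(\lambda)$. So $B_\lambda e_\pi$ also has dimension $\hgt\pi$. The conormal bundle of $O^\pi$ is a Lagrangian which is conic in both directions, and its nonzero part projects onto this orbit. This proves (b), and shows that the $O^\pi$ are distinct.

The irreducible divisors outside $O$ are defined by semi-invariants with linearly independent weights. These weights vanish on the cocharacters fixing $\xi_{\Pi(\lambda)}$. So there are at most $|\Pi(\lambda)|$ such divisors, which completes (a). Finally, the loops around the $O^\pi$ normally generate $\pi_1(O)$. They are central, since they come from the group action.
\end{proof}

The same statements hold for $S_\mu^-$, with $\Pi(-\mu)$ in place of $\Pi(\lambda)$. Taking products, we get an open orbit $O_a\subset S_a^*$ and a \emph{wall} $O_a^\pi$ for each $\pi\in\Pi_a$.

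\section{Vanishing cycles}

\subsection{The functor $V$}\label{functor}
We work with sheaves of abelian groups. We require their cohomology sheaves to be locally constant on the strata, but impose no finiteness on the stalks. The following standard facts are used.
\begin{itemize}
\item A complex is constructible in this sense exactly when its micro-support lies in the conormal variety. The normalized microlocal stalk, or vanishing cycle group, at a smooth point of that variety is a $t$-exact functor. Up to isomorphism it depends only on the component. It vanishes exactly when the component is not in the micro-support \cite[\S\S7.5, 8.4, 10.3]{KS}.
\item Microlocal stalks commute with sums and products, and are corepresented by compact objects \cite[\S4]{GPS}.
\item The shifted Fourier transform $F\mapsto\hat F$ is a $t$-exact equivalence between monodromic complexes on dual vector bundles. It preserves micro-supports and, up to isomorphism of functors, microlocal stalks \cite[\S\S3.7, 5.5, 7.5, 10.3]{KS}; see also \cite{BG}.
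\item The $!$- and $*$-extensions from an affine stratum are $t$-exact \cite[\S10.3]{KS}.
\end{itemize}

Given $F$ on $Y$ and $a\in Y$, restrict $F$ to $\cN_a$ and take the Fourier transform along $S_a$. The result is locally constant on $Z_a\times O_a$. Let $V_a(F)$ be its normalized stalk at $(z,\xi_a)$, where $z\in Z_a$ is a base point and $\xi_a$ is the base point of $O_a$ from Proposition \ref{orbits}. This is the microlocal stalk of $F$ along $Z_a$.

The generators of $\pi_1(Z_a)$ give automorphisms $z_c$ of $V_a$. The torus $T\times T$ acts on the two factors of $S_a$. Each of its cocharacters $\gamma$ gives a monodromy automorphism of $F|_{\cN_a}$. On $V_a$ this is the monodromy around the loop which $\gamma$ traces through $\xi_a$, so it depends only on the numbers $\langle\gamma,\pi\rangle$ for $\pi\in\Pi_a$. By Lemma \ref{sat} it equals $\prod x_\pi^{\langle\gamma,\pi\rangle}$ for unique automorphisms $x_\pi$.

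Let $\Gamma_a$ be the free abelian group on the symbols $x_\pi$ and $z_c$. It acts on $V_a$. By Proposition \ref{orbits}(c), it accounts for all the monodromy on $Z_a\times O_a$.

The functor $V=\bigoplus_aV_a$ is $t$-exact and conservative. If $P$ corepresents it, then $P$ lies in nonpositive perverse degrees and ${}^pH^0P$ is a compact projective generator. So $V$ identifies our perverse sheaves with the modules over the ring
\[\cE=H^0V(P)\]
of natural endomorphisms of $V$. For coefficients in $\kk$, the corepresenting object is $P\otimes^L\kk$ and the ring is $\cE\otimes\kk$. The stalks of $F$ are finitely generated exactly when $V(F)$ is, by downward induction on the strata. Thus \emph{Theorem \ref{main} follows once we have an isomorphism $A\cong\cE$ which matches the idempotents $e_a$.}

\subsection{The arrows}
In $\Z\Gamma_a$ put
\[m_\pi=x_\pi x_{\hat\pi}^{-1},\qquad \ell_\pi=m_\pi^{\eta(\pi)}-1 .\]

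\begin{prop}\label{arrows}
\begin{enumerate}
\item[(a)] There are natural maps $q_\pi\colon V_a\to V_{a+\pi}$ and $p_\pi\colon V_{a+\pi}\to V_a$ with $p_\pi q_\pi=\ell_\pi$.
\item[(b)] If $F|_{S_a}$ has no nonzero quotient supported at $0$, then the images of the $p_\pi$ span $V_a(F)$. If it has no nonzero subobject supported at $0$, then the kernels of the $q_\pi$ have zero intersection.
\item[(c)] The map $\Z\Gamma_a\to e_a\cE e_a$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Restrict $\hat F$ to a small disc transverse to $O^\pi_a$. Its nearby cycles are isomorphic to $V_a$. Its vanishing cycles are the microlocal stalk at a conormal vector to the wall. By Proposition \ref{orbits}(b), this vector has an open orbit in the conormal bundle of $Z_{a+\pi}\cap S_a$, so it lies on no other component. The vanishing cycle functor is therefore isomorphic to $V_{a+\pi}$. Fix any such isomorphism.

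Let $q_\pi$ be the canonical map and $p_\pi$ the variation. By Proposition \ref{orbits}(c) their composition is $\pm(m_\pi^{\pm1}-1)$. Multiplying $p_\pi$ by a sign and a power of $m_\pi$ makes it $\ell_\pi$.

(b) The Fourier transform takes sheaves supported at $0$ to constant perverse sheaves. Morphisms in either direction between a constant perverse sheaf and $\hat F$ are unchanged when a closed subvariety of codimension at least two is removed. So we may compute them on the union of $O_a$ and the walls. There a map from $\hat F$ to the constant sheaf with stalk $L$ is a map $V_a(F)\to L$ which kills the images of the $p_\pi$. Invariance under monodromy is automatic, by (a). A map in the other direction is a map $L\to\bigcap\ker q_\pi$.

(c) Let $F$ correspond to the module $\cE e_a$. The subgroup $L=\Z\Gamma_a\cdot e_a$ of $V_a(F)$ defines a local subsystem of $\hat F$ on $Z_a\times O_a$. A perverse subobject on a Zariski open set always extends, by taking the image of its perverse $!$-extension. Extend in this way to $Z_a\times S_a^*$, transform back, and extend from $\cN_a$ to $Y$. We get $F'\subset F$ with $V_a(F')=L$. It is constructible for our stratification, since its micro-support lies in that of $F$. The corresponding submodule contains $e_a$, so $F'=F$.
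\end{proof}

\subsection{Standard sheaves}
A $\Z H_b$-module $L$ gives a local system on $Z_b$. Let $\Delta_b(L)$ and $\nabla_b(L)$ be its perverse $!$- and $*$-extensions, and put $\Delta_b=\Delta_b(\Z H_b)$.

\begin{prop}\label{thin}
The functors $L\mapsto V_a\Delta_b(L)$ and $L\mapsto V_a\nabla_b(L)$ are isomorphic to the identity if $a\lhd b$, and are zero otherwise. The group $\Gamma_a$ acts on $V_a(\Delta_b)$ by the same scalars as it does in $M_b$.
\end{prop}

\begin{proof}
Each functor is the tensor product with a finite complex of finitely generated free $\Z H_b$-modules, obtained from a triangulation. When $L$ is a residue field, the result is concentrated in degree zero. So the complex is quasi-isomorphic to a projective module, whose rank is an Euler characteristic.

The two extensions have the same stalkwise Euler characteristics. For $b\neq a$ the rank is therefore the absolute value of the Euler characteristic of $Z_b\cap S_a\cap\{\xi_a=1\}$. The subtorus of $T\times T$ on which $\Pi_a$ vanishes acts on this set, so we may pass to its fixed points. By Lemma \ref{sat}, its fixed set in $S_a$ is the coordinate subspace $\C^{\Pi_a}$. The torus $(\C^*)^C$ in this subspace lies in the stratum $a+C$. For $C\ne\emptyset$ the hyperplane $\{\xi_a=1\}$ meets it in a set of Euler characteristic $\pm1$. So the rank is $1$ if $a\lhd b$ and $0$ otherwise. Projective modules of rank one over $\Z H_b$ are free, which proves the first statement.

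If $b=a+C$, Lemma \ref{pi1} shows that $z_c$ acts by $\zeta_c$. It also shows that a cocharacter $\gamma$ acts on $\Delta_b|_{\cN_a}$ by $\prod_{\pi\in C}\zeta_\pi^{\langle\gamma,\pi\rangle}$. This gives the second statement.
\end{proof}

\begin{prop}\label{faithful}
The ring $\cE$ is generated by the $\Gamma_a$ and the arrows. It acts faithfully on $\bigoplus_bV(\Delta_b)$.
\end{prop}

\begin{proof}
Define quotients $\cE_b$ as in Proposition \ref{basis}. Their modules are the sheaves supported on a closed set in which $Z_b$ is open. On these modules $e_b$ is the restriction to $Z_b$. Comparing adjoint functors gives $e_b\cE_be_b=\Z H_b$ and
\[V_a(\Delta_b)=e_a\cE_be_b,\qquad V_a\nabla_b(L)=\Hom_{\Z H_b}(e_b\cE_be_a,L).\]
For $a\ne b$, Proposition \ref{arrows}(b) then gives
\[e_a\cE_be_b=\sum_\pi p_\pi\,\cE_be_b,\qquad e_b\cE_be_a=\sum_\pi e_b\cE_b\,q_\pi ,\]
with sums over $\pi\in\Pi_a$. By induction, each layer $\cE_be_b\cE_b$ is spanned by products of the stated generators.

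Take $0\ne f\in e_a\cE e_{a'}$, and let $b$ be the first index for which its image in $\cE_b$ is nonzero. This image lies in $\cE_be_b\cE_b$. By Proposition \ref{thin} we have $a,a'\lhd b$, and the image is a product of nonzero elements of the free rank one modules $e_a\cE_be_b$ and $e_b\cE_be_{a'}$. The pairing
\[e_b\cE_be_{a'}\times e_{a'}\cE_be_b\to\Z H_b\]
is nonzero. Indeed $q_{ba'}p_{a'b}\neq0$, because $\ell_\pi$ acts on $V(\Delta_b)$ by a nonzero scalar at every good step. Since $\Z H_b$ is a domain, $f$ acts nontrivially on $V(\Delta_b)$.
\end{proof}

\section{Proof of the main theorem}

The arrows of Proposition \ref{arrows} involve arbitrary choices. We show that they can be rescaled so that $V(\Delta_b)=M_b$ for all $b$ at once.

\subsection{Two lemmas on monodromy}
Fix $a$, and write $\Gamma=\Gamma_a$ and $\Pi=\Pi_a$. For $E=E(C)$, let
\[\phi_E\colon\Z\Gamma\to\Z H_{a+C}\]
be the homomorphism which gives the action on $M_{a+C}$.

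The elements $u_\pi=x_\pi x_{\hat\pi}$ and $z_c$ form a basis of $\Gamma$. Each has a connected support in the Dynkin diagram, namely that of $\pi$ or the set $c$. Make them the vertices of a graph $\cG$, joining two of them when the union of their supports is connected. Let $\cG_E$ be the full subgraph on all the $z_c$ and the $u_\pi$ with $\pi\in E$.

The sets $C$ and $E$ have the same maximal elements in the forest. So the components of $\cG_E$ correspond to the components of $a+C$, and $\phi_E$ sends each vertex of $\cG_E$ to the generator for its component. For $\pi\in E$ we have $\phi_E(\ell_\pi)\ne0$. For $\pi\notin E$ we have $\phi_E(\ell_\pi)=0$, and $\phi_E(u_\pi)$ is a square. Put $\ell_E=\prod_{\pi\in E}\ell_\pi$.

\begin{lemma}\label{divide}
Let $\Sigma\subset\Pi$ and $h\in\Z\Gamma$. If $\phi_E(h)=0$ for all $E\not\supset\Sigma$, then $h$ is divisible by $\ell_\Sigma$ modulo $\bigcap_E\ker\phi_E$.
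\end{lemma}

\begin{proof}
We work modulo $\bigcap\ker\phi_E$. The vertices of $\cG_E$, together with the $m_\sigma$ for $\sigma\notin E$, form a basis of $\Gamma$. So $\ker\phi_E$ is generated by the $\ell_\sigma$ with $\sigma\notin E$ and the differences of adjacent vertices of $\cG_E$. Such a difference is killed by $\ell_E$, as one sees by applying each $\phi_{E'}$. Hence $\ell_E\ker\phi_E$ lies in the ideal generated by the $\ell_{E'}$ with $E'\supsetneq E$.

Write $h=\sum_E\ell_Ef_E$, starting with $f_\emptyset=h$. Suppose $E$ is minimal among the sets with $E\not\supset\Sigma$ and $f_E\ne0$. Applying $\phi_E$ gives $f_E\in\ker\phi_E$. So this term can be absorbed into terms with larger index. After finitely many steps, only sets containing $\Sigma$ remain.
\end{proof}

\begin{lemma}\label{cech}
Suppose we are given units $r_\pi(E)\in\pm H_{a+C}$ for all $E=E(C)$ and $\pi\in E$. Assume that for each pair $\pi,\sigma$ there is an $f_{\pi\sigma}\in\Z\Gamma$ with
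\[r_\pi(E)/r_\sigma(E)=\phi_E(f_{\pi\sigma})\quad\text{for all }E\ni\pi,\sigma.\]
Then there are $g_\pi\in\pm\Gamma$ such that $r_\pi(E)/\phi_E(g_\pi)$ is independent of $\pi\in E$.
\end{lemma}

\begin{proof}
The sign of $r_\pi(E)/r_\sigma(E)$ is the augmentation of $f_{\pi\sigma}$, so it does not depend on $E$. After multiplying each $r_\pi$ by the sign of $r_\pi(\Pi)$, we may assume that all these ratios have positive sign. The operation $\sum n_ig_i\mapsto\prod g_i^{n_i}$ commutes with every $\phi_E$. So we may also assume that $f_{\pi\sigma}\in\Gamma$.

For $\Sigma\subset\Pi$, let $Q_\Sigma$ be the quotient of $\Gamma$ by the elements which are sent to $1$ by every $\phi_E$ with $E\supset\Sigma$. The $f_{\pi\sigma}$ form a $1$-cocycle in the \v Cech complex with terms $\prod_{|\Sigma|=i+1}Q_\Sigma$. We must show that its $H^1$ is zero.

We claim that $Q_\Sigma$ is the free abelian group $Q'$ obtained from $\Gamma$ by identifying the vertices in each component of $\cG_\Sigma$. Suppose that $g\in Q'$ is killed by every $\phi_E$ with $E\supset\Sigma$. Taking $E=\Sigma$ shows that the exponent of each component in $g$ is even. Taking $E=\Sigma\cup\{\sigma\}$ then shows that the exponent of each remaining $u_\sigma$ is even. So $g$ is a square, and its square root is also killed by every such $\phi_E$. Repeating this gives $g=1$, which proves the claim.

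Choose a base node in the Dynkin diagram. Order the vertices of $\cG$ by decreasing distance from their supports to this node. Let $v$ be a vertex, and let $n$ be the node of its support nearest the base. The diagram is a tree, so the support of any later neighbor of $v$ contains either $n$ or the next node toward the base. Thus the later neighbors of $v$ are mutually adjacent. By shortening paths, it follows that a vertex of $\cG_\Sigma$ is last in its component exactly when it has no later neighbor in $\cG_\Sigma$.

Filter each $Q_\Sigma$ by the images of the subgroups generated by final segments of this order. The graded piece at $v$ is zero if $v$ and one of its later neighbors both lie in $\cG_\Sigma$, and it is $\Z$ otherwise. So the graded piece of the \v Cech complex is the cochain complex of
\[\{\Sigma\mid v\notin\cG_\Sigma\}\ \cup\ \{\Sigma\mid\text{no later neighbor of $v$ lies in }\cG_\Sigma\}.\]
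Each of these two families is a simplex or is empty, and so is their intersection. Their union therefore has $H^1=0$.
\end{proof}

\subsection{Normalizing the arrows}

\begin{prop}\label{normal}
There are elements $g_\pi\in\pm\Gamma_a$ with the following property. After $(p_\pi,q_\pi)$ is replaced by $(g_\pi^{-1}p_\pi,\ q_\pi g_\pi)$ on every edge, $V(\Delta_b)$ is isomorphic to $M_b$ for every $b$, compatibly with all the operators.
\end{prop}

\begin{proof}
We use downward induction on $a$. Assume that generators of the modules $V_{a'}(\Delta_b)$ have been chosen for all $a'>a$, and that \eqref{formula} holds on all edges going up from such $a'$. Choose any generator of $V_a(\Delta_b)$ for each $b=a+C$, and put $E=E(C)$. The arrows for $\pi\notin E$ vanish on $V(\Delta_b)$, by Proposition \ref{thin}.

For $\pi\in E$, the maps $p_\pi$ and $q_\pi$ act by scalars with product $\phi_E(\ell_\pi)\ne0$. The same is true in \eqref{formula}. So $p_\pi$ is $r_\pi(E)$ times its value in \eqref{formula}, and $q_\pi$ is $r_\pi(E)^{-1}$ times its value there. Here $r_\pi(E)$ is a nonzero element of the fraction field of $\Z H_b$.

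Given $\pi\ne\sigma$, choose a diamond with bottom $a$ containing both edges. Let $h$ be the composition around it which starts with $q_\sigma$ and ends with $p_\pi$. By Proposition \ref{arrows}(c), $h$ is given by an element of $\Z\Gamma_a$. It acts by zero on $V_a(\Delta_b)$ unless $\pi,\sigma\in E$. If $\pi,\sigma\in E$, the two upper edges act as they do in $M_b$. Since $M_b$ satisfies (3), we find
\[\phi_E(h)=\frac{r_\pi(E)}{r_\sigma(E)}\,\phi_E(\ell_\pi\ell_\sigma).\]
By Lemma \ref{divide}, $r_\pi(E)/r_\sigma(E)=\phi_E(f_{\pi\sigma})$ for some $f_{\pi\sigma}\in\Z\Gamma_a$ which does not depend on $E$. The same holds with $\pi$ and $\sigma$ exchanged, so these ratios are units of $\Z H_b$.

Suppose $C\neq\emptyset$, and let $\pi$ be maximal in $C$. Then $p_\pi$ acts by $r_\pi(E)$, which therefore lies in $\Z H_b$. It divides the scalar by which each $p_\sigma$ acts. The images of the $p_\sigma$ span $V_a(\Delta_b)$ by Proposition \ref{arrows}(b), so $r_\pi(E)$ is a unit. Hence every $r_\sigma(E)$ is a unit, that is, an element of $\pm H_b$.

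Now rescale the arrows by the elements $g_\pi$ from Lemma \ref{cech}. For each $E$ the units $r_\pi(E)$ become equal. Changing the generator of $V_a(\Delta_b)$ makes them all $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The normalized operators satisfy (1)--(4) on every $V(\Delta_b)$, by Propositions \ref{normal} and \ref{Mb}. By Proposition \ref{faithful} they satisfy these relations in $\cE$, and the resulting homomorphism $A\to\cE$ is surjective. It is injective because $A$ acts faithfully on $\bigoplus M_b$, by Proposition \ref{basis}. The equivalence now follows from \S\ref{functor}. The statement on supports holds because $V_a(F)$ is the stalk of $F$ whenever $Z_a$ is open in the support of $F$.
\end{proof}

\subsection{Simple objects}
As an application we compute the characteristic cycles of the intersection cohomology sheaves of all rank one local systems on the strata.

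\begin{cor}
Let $\kk$ be a field and let $\chi\colon H_b\to\kk^*$ be a character. Then $V_a(\mathbf{IC}(Z_b,\chi))$ is one-dimensional if $b=a+C$ with $\chi(\zeta_\pi)\ne1$ for all $\pi\in C$. Otherwise it is zero.
\end{cor}

\begin{proof}
This sheaf corresponds to the simple quotient of $M_b\otimes_\chi\kk$. By the proof of Proposition \ref{basis}, the generator at $a$ survives in that quotient exactly when $q_{ba}$ does not kill it. By \eqref{formula}, $q_{ba}$ acts by $\prod_{\pi\in C}(\chi(\zeta_\pi)^{\eta(\pi)}-1)$.
\end{proof}

For $\chi=1$ the characteristic cycle is irreducible. For Schubert varieties in characteristic zero, this case is due to \cite{BFL,BF,MS}.

\end{document}
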